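\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GBS}{\mathrm{GBS}}
\newcommand{\CG}{\mathsf{C}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\title[Generalized Baumslag--Solitar groups of higher rank]{On the conjugacy problem for generalized Baumslag--Solitar groups of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A generalized Baumslag--Solitar group of rank $n$ is the fundamental group of a finite graph of groups in which every vertex and edge group is $\Z^n$. The conjugacy problem for these groups is solvable in rank one and can be unsolvable in ranks four and above. Beeker left ranks two and three open. We show that the problem can be unsolvable in every rank $n\geq 2$, even when the modular group is $\Z^2$. We then determine exactly which virtually $\Z^2$ subgroups of $\GL_n(\Q)$ are the modular groups of such examples, and prove that the problem is always solvable when the modular group is virtually cyclic.
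\end{abstract}

\maketitle

\section{Introduction}

A \emph{generalized Baumslag--Solitar group of rank $n$} (or \emph{$\GBS_n$ group}) is the fundamental group of a finite graph of groups whose vertex and edge groups are all isomorphic to $\Z^n$. Each edge identifies finite index subgroups of two vertex groups, and so it carries a matrix in $\GL_n(\Q)$. The products of these matrices along closed paths form the \emph{modular group}. Examples include the Baumslag--Solitar groups, in rank one, and the semidirect products of $\Z^n$ with free groups.

Britton's lemma solves the word problem in every $\GBS_n$ group. The \emph{conjugacy problem}, which asks for an algorithm deciding whether two words represent conjugate elements, depends on the rank. In rank one it is always solvable. This was shown for Baumslag--Solitar groups by Anshel and Stebe \cite{AS}, and in general by Lockhart \cite{Lo} and Beeker \cite{Be}. The question there reduces to the word problem for commutative semigroups, a connection found by Anshel \cite{An}; see Wei\ss{} \cite{We} for its complexity.

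Bogopolski, Martino and Ventura \cite{BMV} constructed groups $\Z^4\rtimes F$, with $F$ free, whose conjugacy problem is unsolvable. Their examples use a product of two free groups inside $\GL_4(\Z)$. They also proved that $\Z^n\rtimes F$ has solvable conjugacy problem if $n=2$, or if the image of $F$ in $\GL_n(\Z)$ is virtually solvable.

Beeker \cite{Be} showed, in all ranks, that conjugacy can be decided for elements that are not conjugate into a vertex group. He recorded that the conjugacy problem for $\GBS_2$ and $\GBS_3$ groups remained open. Our first result settles it.

\begin{theorem}\label{th:main}
For every $n\geq 2$ there is a $\GBS_n$ group with unsolvable conjugacy problem. Its modular group can be taken to be a group of diagonal matrices isomorphic to $\Z^2$.
\end{theorem}

Thus neither of the two positive results of \cite{BMV} extends from semidirect products to $\GBS_n$ groups. The difficulty lies in the edge groups. In rank one, membership in an edge group is a divisibility condition, so it can certify that a prime divides an integer $x$, but never that it does not. In rank two, the vector $(x,1)$ lies in the subgroup $\{(x,y) : x\equiv y \bmod 2\}$ exactly when $x$ is odd. This makes it possible to run Minsky's counter machines \cite{Mi}, with the counters stored as exponents in the manner of Conway \cite{Co}.

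Next we ask which modular groups allow this to happen. Suppose $g$ and $h$ are commuting matrices whose eigenvalues on a common invariant subspace are algebraic integers. Write $g\to h$ if, on this subspace and modulo some prime, $gh$ has fewer non-zero eigenvalues than $h$ but still has at least one. Informally, an edge group can then detect that the exponent of $g$ is zero while that of $h$ is large. A \emph{circuit} is a cyclic sequence of such arrows (see Definition \ref{def:circuit}).

\begin{theorem}\label{th:criterion}
Let $H$ be a finitely generated subgroup of $\GL_n(\Q)$.
\begin{enumerate}
\item\label{it:neg} If $H$ has a circuit of length two, then some $\GBS_n$ group with modular group $H$ has unsolvable conjugacy problem.
\item\label{it:pos} If $H$ is virtually abelian and has no circuit, then every $\GBS_n$ group with modular group $H$ has solvable conjugacy problem.
\item\label{it:two} If $H$ is virtually $\Z^2$, then one of \eqref{it:neg} and \eqref{it:pos} applies. If $H$ is virtually cyclic, then \eqref{it:pos} applies.
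\end{enumerate}
\end{theorem}

In particular, neither the rank of the vertex groups nor that of the abelian modular group can be lowered in Theorem \ref{th:main}. Another consequence is that the conjugacy problem is solvable, in every rank, when the underlying graph has first Betti number at most one (Corollary \ref{co:solvable}). For abelian modular groups of rank three or more, the two conditions are not exhaustive; see Remark \ref{rm:gap}.

Part \eqref{it:neg} is proved in Section \ref{sc:machines}, and the other parts in Section \ref{sc:abelian}. When there is no circuit, the counters can be ordered so that the tests for zero are nested. Counter systems with nested tests were studied by Reinhardt \cite{Re}. Ours are reversible, which permits a short direct argument using congruences on commutative monoids; a similar use of reversibility appears in Ganardi--Majumdar--Pavlogiannis--Sch\"utze--Zetzsche \cite{GMPSZ}.

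\section{Preliminaries}

\subsection{Generalized Baumslag--Solitar groups}

We follow Serre \cite{Se} for graphs of groups. An oriented edge $e$ has initial vertex $o(e)$, terminal vertex $t(e)$, and reverse $\bar e$. A \emph{lattice} in a rational vector space is a finitely generated subgroup that spans it. The set $\N$ contains $0$.

\begin{definition}
A \emph{labeled graph of rank $n$} is a finite connected graph $\Gamma$, with a lattice $G_v\subset\Q^n$ for each vertex $v$, and a lattice $L_e\subset \Q^n$ and a matrix $A_e\in\GL_n(\Q)$ for each oriented edge $e$, such that
\[ L_e\subseteq G_{o(e)},\qquad A_{\bar e}=A_e^{-1},\qquad L_{\bar e}=A_eL_e. \]
It defines a graph of groups in which the edge group $L_e$ maps to $G_{o(e)}$ by inclusion and to $G_{t(e)}$ by $A_e$. The \emph{modular group} consists of the products $A_{e_m}\cdots A_{e_1}$, where $(e_1,\dots,e_m)$ is a closed edge path at a chosen base vertex.
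\end{definition}

Every $\GBS_n$ group is the fundamental group $G$ of a labeled graph. Moving the base vertex, or changing coordinates on $\Q^n$ at a vertex, changes the modular group only by conjugation. We say that $G$ \emph{has modular group $H$} if it is defined by a labeled graph with this modular group. By changing coordinates at the vertices other than the base vertex, one can arrange that $A_e=1$ on a maximal tree, and then all the matrices $A_e$ lie in $H$.

An element of $G$ is \emph{elliptic} if it is conjugate into a vertex group. Conjugacy of such elements is described by the following graph.

\begin{definition}
The \emph{conjugacy graph} $\CG(\Gamma)$ has the pairs $(v,x)\in V(\Gamma)\times\Q^n$ as its nodes. For each oriented edge $e$ and each $x\in L_e$, the node $(o(e),x)$ is joined to $(t(e),A_ex)$.
\end{definition}

\begin{lemma}\label{lm:conj}
Elements $x\in G_v$ and $y\in G_w$ are conjugate in $G$ if and only if $(v,x)$ and $(w,y)$ lie in the same component of $\CG(\Gamma)$.
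\end{lemma}

\begin{proof}
Adjacent nodes represent conjugate elements, by the defining relations of $G$. For the converse, let $\tilde v$ denote the standard vertex of the Bass--Serre tree over $v$, with stabilizer $G_v$. If $z\in G$ fixes $\gamma\tilde v$, attach to this vertex the node $(v,\gamma^{-1}z\gamma)$. Since $G_v$ is abelian, the node does not depend on the choice of $\gamma$. If $z$ fixes an edge, then the nodes attached to its endpoints are adjacent in $\CG(\Gamma)$.

Now suppose $x=\gamma y\gamma^{-1}$. Then $z=x$ fixes $\tilde v$ and $\gamma\tilde w$, whose nodes are $(v,x)$ and $(w,y)$. It also fixes the segment between them, and this gives the required path.
\end{proof}

The remaining elements are covered by Beeker \cite[Theorem 1.2 and Section 2]{Be}.

\begin{theorem}\label{th:beeker}
In a $\GBS_n$ group one can decide whether an element is elliptic, and if it is, compute a conjugate lying in a vertex group. One can also decide whether two elements are conjugate, provided that one of them is not elliptic.
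\end{theorem}

\subsection{Integral elements and circuits}\label{ssc:circuits}

Let $U\subseteq\Q^n$ be a subspace. A matrix $g\in\GL_n(\Q)$ is \emph{integral on $U$} if $gU=U$ and the characteristic polynomial of $g|_U$ has integer coefficients. For a prime $p$, we then let $r_p(g)$ be the number of non-zero roots of this polynomial in $\overline{\mathbb F}_p$, counted with multiplicity.

\begin{definition}\label{def:circuit}
Let $g$ and $h$ commute and be integral on $U$. We write $g\to h$ if
\[ 0<r_p(gh)<r_p(h) \]
for some prime $p$. A \emph{circuit of length $k$} in a group $H\subseteq\GL_n(\Q)$ consists of a subspace $U$ and pairwise commuting elements $g_1,\dots,g_k\in H$, all integral on $U$, such that
\[ g_1\to g_2\to\cdots\to g_k\to g_1 . \]
\end{definition}

These notions can be expressed using valuations. Let $H_0$ be a finitely generated abelian group of matrices preserving $U$, and let $d=\dim U$. Over some number field $K$ the action of $H_0$ on $U$ is triangular, with diagonal characters $\chi_1,\dots,\chi_d\colon H_0\to K^\times$. For each prime $p$ choose an extension $\nu_p$ to $K$ of the $p$--adic valuation. We call the homomorphisms
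\[ \ell_{p,i}=\nu_p\circ\chi_i\colon H_0\to\Q \]
the \emph{forms} of $H_0$ on $U$. Only finitely many of them are non-zero.

An element $g\in H_0$ is integral on $U$ if and only if every form is non-negative on $g$. In that case $r_p(g)$ is the number of indices $i$ with $\ell_{p,i}(g)=0$. Hence, for integral elements $g,h\in H_0$, we have $g\to h$ if and only if there are $p$, $i$ and $i'$ such that
\begin{equation}\label{eq:arrow}
\ell_{p,i}(g)=\ell_{p,i}(h)=0 \qquad\text{and}\qquad \ell_{p,i'}(g)>0=\ell_{p,i'}(h).
\end{equation}
In particular, arrows are unaffected by passing to positive powers, and every circuit has length at least two.

\begin{lemma}\label{lm:idem}
Let $g_1,\dots,g_k$ commute and be integral on $U$.
\begin{enumerate}
\item Every finite subset of $U$ lies in a lattice $\Lambda$ of $U$ with $g_i\Lambda\subseteq\Lambda$ for all $i$.
\item Given such a lattice and $N\geq 1$, there is an $m\geq1$ such that every $g_i^m$ acts on $\Lambda/N\Lambda$ as an idempotent.
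\item\label{it:order} If a product $g$ of the $g_i$ acts on $\Lambda/p^a\Lambda$ as an idempotent, then its image has order $p^{a\,r_p(g)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Cayley--Hamilton theorem, the ring generated by the $g_i|_U$ is a finitely generated $\Z$--module. Applying it to a finite spanning set gives (a). Part (b) holds because every element of a finite monoid has an idempotent power.

For (c), the image is a direct summand of a free $\Z/p^a\Z$--module, and hence is free. Its rank can be computed modulo $p$, where the rank of an idempotent is the number of its non-zero eigenvalues.
\end{proof}

\subsection{Presburger sets}

A subset of $\Z^m$ is \emph{Presburger} if it is defined by a first order formula in $(\Z,+,<)$. The truth of sentences in this language is decidable. Finite sets will be regarded as sets of integers, so we may also speak of Presburger subsets of $F\times\Z^m$ with $F$ finite, and of Presburger relations.

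Eilenberg and Sch\"utzenberger \cite{ES} proved that every congruence on the monoid $\N^m$ is a finite union of translates of finitely generated submonoids of $\N^m\times\N^m$. In particular it is Presburger. We will use this in the following form.

\begin{lemma}\label{lm:ES}
Let $F$ be finite. An equivalence relation on $F\times\N^m$ that is preserved by the translations by $\N^m$ is Presburger.
\end{lemma}

\begin{proof}
Embed $F\times\N^m$ in $\N^F\times\N^m$ by sending the elements of $F$ to unit vectors, and take the congruence generated by the given relation. An elementary step of this congruence that starts in $F\times\N^m$ is a translate of a related pair by an element of $\N^m$. So the congruence restricts to the given relation on $F\times\N^m$.
\end{proof}

We also need a theorem of Babai--Beals--Cai--Ivanyos--Luks \cite{BBCIL}.

\begin{theorem}\label{th:BBCIL}
Given commuting invertible rational matrices $A_1,\dots,A_r,B$, one can decide whether $A_1^{z_1}\cdots A_r^{z_r}=B$ has a solution $z\in\Z^r$. If it does, one can compute the set of all solutions, as a coset of a subgroup of $\Z^r$.
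\end{theorem}

\section{Circuits of length two}\label{sc:machines}

Throughout this section $H$ is a finitely generated subgroup of $\GL_n(\Q)$ with a circuit $g\to h\to g$ on a subspace $U$. We will construct a labeled graph with modular group $H$ whose conjugacy graph contains the configuration graph of a counter machine.

\subsection{Counters}

Choose primes $p$ and $q$, possibly equal, with
\[ 0<r_p(gh)<r_p(h)\qquad\text{and}\qquad 0<r_q(gh)<r_q(g), \]
and let $N$ be their least common multiple. By Lemma \ref{lm:idem} there is a lattice $\Lambda$ of $U$ with $g\Lambda\subseteq\Lambda$ and $h\Lambda\subseteq\Lambda$. Replacing $g$ and $h$ by positive powers, we may assume that both act on $\Lambda/N\Lambda$ as idempotents.

The vector space $\Lambda/p\Lambda$ is then the direct sum of subspaces $E^p_{\alpha\beta}$, for $\alpha,\beta\in\{0,1\}$, on which $g$ acts as the scalar $\alpha$ and $h$ as the scalar $\beta$. We have
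\[ \dim E^p_{11}=r_p(gh)>0,\qquad \dim E^p_{01}=r_p(h)-r_p(gh)>0. \]
In the same way, the subspaces $E^q_{11}$ and $E^q_{10}$ of $\Lambda/q\Lambda$ are non-zero. Choose $u\in\Lambda$ with a non-zero component in each of these subspaces, using the Chinese remainder theorem if $p\neq q$.

For $i,j\in\Z$ put $u(i,j)=g^ih^ju$. For $i\in\N$ put $\sigma(i)=\min(i,1)$. Define four lattices in $U$ by
\[ J_{\alpha\beta}=\Z\,u(\alpha,\beta)+N\Lambda\qquad(\alpha,\beta\in\{0,1\}). \]

\begin{lemma}\label{lm:counters}
Let $i,j\in\N$.
\begin{enumerate}
\item\label{it:test} We have $u(i,j)\in J_{\alpha\beta}$ if and only if $(\sigma(i),\sigma(j))=(\alpha,\beta)$.
\item\label{it:negative} Neither $u(-1,j)$ nor $u(i,-1)$ lies in $\Lambda$.
\item\label{it:inj} The vector $u(i,j)$ determines the pair $(i,j)\in\N^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $g$ and $h$ act as idempotents, $u(i,j)\equiv u(\sigma(i),\sigma(j))$ modulo $N\Lambda$. This gives one direction of \eqref{it:test}. Conversely, suppose that $u(i,j)\equiv c\,u(\alpha,\beta)$ with $c\in\Z$. Comparing components in $E^p_{11}$ gives $c\equiv1\bmod p$. The component of $u(i,j)$ in $E^p_{01}$ is non-zero exactly when $i=0$, and so $\sigma(i)=\alpha$. The same argument modulo $q$ gives $\sigma(j)=\beta$.

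If $u(-1,j)\in\Lambda$ then $u(0,j)\in g\Lambda$, and its component in $E^p_{01}$ would vanish. This proves the first half of \eqref{it:negative}, and the second half is symmetric.

For \eqref{it:inj}, suppose that $u(i,j)=u(i',j')$ with $i<i'$. Then $u(0,j)=u(i'-i,j')$, contrary to \eqref{it:test}. Hence $i=i'$, and similarly $j=j'$.
\end{proof}

\begin{example}
Let $U=\Q^2$, $g=\diag(4,1)$ and $h=\diag(3,1)$. We can take $\Lambda=\Z^2$, $N=6$ and $u=(1,1)$. Then $u(i,j)=(4^i3^j,1)$, and $J_{\alpha\beta}$ consists of the vectors $(x,y)\in\Z^2$ with $x\equiv4^\alpha3^\beta y\bmod 6$.
\end{example}

\subsection{The labeled graph of a machine}

\begin{definition}
A \emph{two-counter machine} has a finite set $S$ of states, including an initial state $s_0$ and a final state $s_*$. To each state $s\neq s_*$ and each $(\alpha,\beta)\in\{0,1\}^2$ it assigns an \emph{instruction} $(s',a,b)$, where
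\[ s'\in S,\qquad (a,b)\in\{(0,0),(\pm1,0),(0,\pm1)\},\qquad \alpha+a\geq0,\quad\beta+b\geq0. \]
A \emph{configuration} is a triple $(s,i,j)\in S\times\N^2$. If $s\neq s_*$, its \emph{successor} is $(s',i+a,j+b)$, where $(s',a,b)$ is the instruction assigned to $s$ and $(\sigma(i),\sigma(j))$. A configuration is \emph{accepted} if it leads to $(s_*,0,0)$ in zero or more steps.
\end{definition}

By Minsky's theorem \cite[Chapter 14]{Mi}, there is a two-counter machine for which
\[ I=\{\,i\in\N : (s_0,i,0)\text{ is accepted}\,\} \]
is not recursive. (Take a machine with unsolvable halting problem, and let it empty its counters before it stops.) Fix such a machine.

Choose a complement to $U$ in $\Q^n$ and a lattice $\Lambda'$ in it, and put $\widehat\Lambda=\Lambda\oplus\Lambda'$. The labeled graph $\Gamma$ has vertex set $S$, and $G_s=\widehat\Lambda$ for every $s$. For the instruction $(s',a,b)$ assigned to $s$ and $(\alpha,\beta)$, it has an edge $e$ from $s$ to $s'$ with
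\[ A_e=g^ah^b,\qquad L_e=(J_{\alpha\beta}\oplus\Lambda')\cap A_e^{-1}\widehat\Lambda. \]

We also add some \emph{auxiliary} edges. Let $p_0$ be a prime that does not divide $\det(gh|_U)$ and satisfies $u\notin p_0\Lambda$. For each member $A$ of a finite generating set of $H$, add a loop at $s_0$ with matrix $A$ and lattice $p_0(\widehat\Lambda\cap A^{-1}\widehat\Lambda)$. Join $s_0$ to each other vertex by an edge with the identity matrix and lattice $p_0\widehat\Lambda$. Now $\Gamma$ is connected, and its modular group at $s_0$ is exactly $H$.

By Lemma \ref{lm:counters}\eqref{it:inj}, we may identify the configuration $(s,i,j)$ with the node $(s,u(i,j))$ of $\CG(\Gamma)$.

\begin{proposition}\label{prop:sim}
The neighbors of a configuration in $\CG(\Gamma)$ are its successor, if it has one, and the configurations of which it is the successor.
\end{proposition}

\begin{proof}
Both $g$ and $h$ act invertibly on $\Lambda/p_0\Lambda$, so $u(i,j)\notin p_0\widehat\Lambda$ for $i,j\in\N$. The lattices at both ends of an auxiliary edge lie in $p_0\widehat\Lambda$. Hence the auxiliary edges contribute no neighbors.

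Let $e$ be the edge of the instruction $(s',a,b)$ assigned to $s$ and $(\alpha,\beta)$. If $u(i,j)\in L_e$ then $(\sigma(i),\sigma(j))=(\alpha,\beta)$, by Lemma \ref{lm:counters}\eqref{it:test}. Conversely, if this equality holds then $u(i,j)\in J_{\alpha\beta}$, and both $i+a$ and $j+b$ are non-negative. Thus $A_eu(i,j)=u(i+a,j+b)\in\Lambda$, and $u(i,j)\in L_e$. So $e$ can be followed from $(s,i,j)$ exactly when its instruction applies, and it leads to the successor.

Finally, suppose that $\bar e$ can be followed from the configuration $(s',i,j)$. Then $u(i-a,j-b)\in L_e\cap U\subseteq\Lambda$. At most one of $a$ and $b$ is non-zero, so Lemma \ref{lm:counters}\eqref{it:negative} shows that $i-a$ and $j-b$ are non-negative. Therefore $(s,i-a,j-b)$ is a configuration, and by the previous paragraph its successor is $(s',i,j)$.
\end{proof}

\subsection{Unsolvability}

The conjugacy graph allows the machine to run backwards as well as forwards. For a deterministic machine this does no harm, by an argument going back to Post \cite{Po}.

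\begin{proof}[Proof of Theorem \ref{th:criterion}\eqref{it:neg}]
Let $G$ be the group defined by $\Gamma$. A configuration that has a successor is accepted if and only if its successor is. By Proposition \ref{prop:sim}, the component of $(s_*,0,0)$ in $\CG(\Gamma)$ therefore consists exactly of the accepted configurations.

Lemma \ref{lm:conj} now shows that $g^iu\in G_{s_0}$ is conjugate in $G$ to $u\in G_{s_*}$ if and only if $i\in I$. A word representing $g^iu$ can be computed from $i$, so the conjugacy problem for $G$ is unsolvable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $U=\Q^n$, $g=\diag(2,1,\dots,1)$ and $h=\diag(3,1,\dots,1)$. Then $r_2(h)=r_3(g)=n$ and $r_2(gh)=r_3(gh)=n-1>0$. So $H=\langle g,h\rangle\cong\Z^2$ has a circuit of length two.
\end{proof}

\begin{example}
Even very small $\GBS_2$ groups have conjugacy classes that are hard to describe. Let
\[ G=\langle\, a,b,s,t \mid ab=ba,\ sa^2s^{-1}=a,\ sbs^{-1}=b,\ ta^2t^{-1}=a^3,\ tabt^{-1}=a^2b \,\rangle. \]
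On the vectors $(m,1)$, the conjugacy graph joins each even $m$ to $m/2$ and each odd $m$ to $(3m+1)/2$. Thus the Collatz conjecture is the statement that $a^mb$ is conjugate to $ab$ for every $m\geq1$.
\end{example}

\section{Virtually abelian modular groups}\label{sc:abelian}

Until Section \ref{ssc:ranktwo}, we fix a labeled graph $\Gamma$ whose modular group $H$ is virtually abelian and has no circuit. We assume that $A_e\in H$ for every edge $e$. Fix a free abelian subgroup $H_0$ of finite index in $H$, and a set $C$ of left coset representatives containing $1$. A basis identifies $H_0$ with some $\Z^r$, so that Presburger subsets of $H_0$ are defined. We continue to write $H_0$ multiplicatively.

Let $x\in G_v$ and $y\in G_w$ be given, with $x\neq0$. We want to decide whether $(v,x)$ and $(w,y)$ are connected in $\CG(\Gamma)$.

\subsection{Lifting the conjugacy graph}

Let $\Sigma=V(\Gamma)\times C$. For each oriented edge $e$ and each $c\in C$, write $A_ec=c'a$ with $c'\in C$ and $a\in H_0$. The quadruple
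\[ (s,s',a,L)=\bigl((o(e),c),\ (t(e),c'),\ a,\ c^{-1}L_e\bigr) \]
is called a \emph{move}. There are finitely many moves, and the reverse $(s',s,a^{-1},aL)$ of this one is the move determined by $\bar e$ and $c'$.

\begin{definition}
Let $X$ be the graph with node set $\Sigma\times H_0$, in which $(s,h)$ is joined to $(s',ah)$ whenever $(s,s',a,L)$ is a move and $hx\in L$. Its \emph{initial node} is $\xi=((v,1),1)$, and its \emph{target set} is
\[ T=\{\,((w,c),h) : chx=y\,\}. \]
\end{definition}

The map $((v',c),h)\mapsto(v',chx)$ takes edges of $X$ to edges of $\CG(\Gamma)$, and every path in $\CG(\Gamma)$ starting at $(v,x)$ lifts to a path starting at $\xi$. By Lemma \ref{lm:conj}, $x$ and $y$ are conjugate if and only if the component of $\xi$ meets $T$.

Let $U$ be the span of $H_0x$. Integrality, forms and arrows will now refer to this subspace. The subspace and its non-zero forms can be computed from $x$, by linear algebra and arithmetic in number fields.

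\begin{lemma}\label{lm:data}
One can compute integral elements $b_1,\dots,b_k\in H_0$, a finite set $B\subseteq H_0$, a lattice $\Lambda$ of $U$, and an integer $N\geq1$ with the following properties. Here $M_0$ is the monoid generated by $b_1,\dots,b_k$, and $L$ is the lattice of any move.
\begin{enumerate}
\item\label{it:cover} If $h\in H_0$ and $hx\in L$, then $h\in BM_0$.
\item\label{it:lattice} We have $Bx\subseteq\Lambda$, $N\Lambda\subseteq L$, and $b_i\Lambda\subseteq\Lambda$ for all $i$.
\item\label{it:idem} Each $b_i$ acts on $\Lambda/N\Lambda$ as an idempotent.
\item\label{it:ordering} If $b_i\to b_j$ then $i<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a non-zero form $\ell_{p,i}$. Since $H_0$ is abelian, there is a non-zero linear functional $\varphi\colon U\otimes K\to K$ with $\varphi\circ h=\chi_i(h)\varphi$ for all $h\in H_0$. We have $\varphi(x)\neq0$, because $H_0x$ spans $U$. The function $\nu_p\circ\varphi$ is bounded below on $L\cap U$ by its minimum on a finite generating set, and
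\[ \nu_p(\varphi(hx))=\ell_{p,i}(h)+\nu_p(\varphi(x)). \]
So we can compute an integer $D\geq0$ such that, for every move, $hx\in L$ implies that $h$ belongs to
\[ P=\{\,h\in H_0 : \ell(h)\geq-D\text{ for every non-zero form }\ell\,\}. \]

This is the set of integer points of a rational polyhedron. The integer points of its recession cone form the monoid $M$ of integral elements of $H_0$. By the standard finiteness theorem for such sets \cite[Chapters 16 and 17]{Sc}, we can compute generators $m_1,\dots,m_k$ of $M$ and a finite set $B_0$ with $P=B_0M$.

Using Lemma \ref{lm:idem}, choose a lattice $\Lambda$ of $U$ containing $B_0x$ with $m_i\Lambda\subseteq\Lambda$ for all $i$. Choose $N$ with $N\Lambda\subseteq L$ for every move, and then an exponent $f\geq 1$ such that every $b_i=m_i^f$ acts on $\Lambda/N\Lambda$ as an idempotent. Put
\[ B=B_0\cdot\{\,m_1^{z_1}\cdots m_k^{z_k} : 0\leq z_i<f\,\}. \]
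Then $BM_0=P$, and the first three properties hold. Since $H$ has no circuit, the arrows among the $b_i$ form an acyclic directed graph. We obtain \eqref{it:ordering} by renumbering.
\end{proof}

\begin{lemma}\label{lm:effective}
The adjacency relation of $X$ and the set $T$ are Presburger, and formulas defining them can be computed.
\end{lemma}

\begin{proof}
Let $h=b\,b_1^{z_1}\cdots b_k^{z_k}$ with $b\in B$ and $z\in\N^k$. By parts \eqref{it:lattice} and \eqref{it:idem} of Lemma \ref{lm:data}, the vector $hx$ lies in $\Lambda$, and its class modulo $N\Lambda$ depends only on $b$ and on which $z_i$ are zero. This class determines whether $hx\in L$. Together with part \eqref{it:cover}, this yields a formula for $\{h\in H_0 : hx\in L\}$ for each move, and hence a formula for adjacency.

Let $R$ be the commutative $\Q$--algebra spanned by the restrictions $h|_U$ with $h\in H_0$. The map $R\to U$ given by $\rho\mapsto\rho x$ is surjective. It is also injective, since an element of $R$ that kills $x$ kills $Rx=U$. Fix $c\in C$. If $c^{-1}y\notin U$ then $chx=y$ has no solution. Otherwise, compute the element $\rho\in R$ with $\rho x=c^{-1}y$. The equation $chx=y$ is equivalent to $h|_U=\rho$. It has no solution if $\rho$ is singular, and Theorem \ref{th:BBCIL} describes its solutions if $\rho$ is invertible.
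\end{proof}

\subsection{Translating edges}

For $0\leq j\leq k$ let $M_j$ be the monoid generated by $b_{j+1},\dots,b_k$, so that
\[ M_0\supseteq M_1\supseteq\cdots\supseteq M_k=\{1\}. \]
Put $P_j=Bb_{j+1}M_j$ for $j<k$, and $P_k=B$. These sets cover $BM_0$. The next lemma is where the absence of circuits is used.

\begin{lemma}\label{lm:translate}
Let $L$ be the lattice of a move, and let $h\in P_j$ and $t\in M_j$. If $hx\in L$ then $thx\in L$.
\end{lemma}

\begin{proof}
We may assume that $j<k$. Write $h=fb$ with $b\in B$ and $f\in b_{j+1}M_j$. Let $p$ be a prime dividing $N$, and let $p^a$ be its largest power dividing $N$.

We claim that $r_p(tf)$ is either $0$ or $r_p(f)$. If not, there are indices $i$ and $i'$ with
\[ \ell_{p,i}(tf)=0\qquad\text{and}\qquad\ell_{p,i'}(t)>0=\ell_{p,i'}(f). \]
Write $t$ as a product of generators of $M_j$. Some factor $b_l$, with $l\geq j+1$, has $\ell_{p,i'}(b_l)>0$. The forms are non-negative on $M_0$, so $\ell_{p,i}$ vanishes on both $b_l$ and $b_{j+1}$, and $\ell_{p,i'}$ vanishes on $b_{j+1}$. Then $b_l\to b_{j+1}$ by \eqref{eq:arrow}, contrary to Lemma \ref{lm:data}\eqref{it:ordering}.

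Now $t$ and $f$ act on $\Lambda/p^a\Lambda$ as commuting idempotents, and the image of $tf$ is contained in that of $f$. By the claim and Lemma \ref{lm:idem}\eqref{it:order}, the image of $tf$ is either zero or equal to that of $f$. In the second case $t$ fixes the image of $f$ pointwise. Thus $tf$ acts on $\Lambda/p^a\Lambda$ either as zero or as $f$.

Apply this to the vector $bx\in\Lambda$. Each primary component of the class of $thx$ in $\Lambda/N\Lambda$ is either zero or equal to the corresponding component of $hx$. The subgroup $(L\cap\Lambda)/N\Lambda$ is the direct sum of its primary components, and it contains the class of $hx$. So it contains the class of $thx$.
\end{proof}

\begin{proposition}\label{prop:presburger}
The relation of lying in the same component of $X$ is Presburger.
\end{proposition}

\begin{proof}
Let $H_0$ act on the nodes by $t(s,h)=(s,th)$. Let $Y_j=\Sigma\times P_j$, and let $E_j$ be the set of edges of $X$ with an endpoint in $Y_j$. These sets are Presburger by Lemma \ref{lm:effective}. Every edge lies in some $E_j$, by Lemma \ref{lm:data}\eqref{it:cover}. Since moves can be reversed, every edge at a node $(s,h)$ comes from a move $(s,s',a,L)$ with $hx\in L$. Lemma \ref{lm:translate} therefore shows that $M_j$ carries $E_j$ into itself.

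Let $\sim_j$ be the equivalence relation on nodes generated by $E_0\cup\dots\cup E_j$, and let $\sim_{-1}$ be equality. We prove by induction that $\sim_j$ is Presburger. The case $j=k$ is the proposition.

The relation $\sim_j$ is preserved by $M_j$, since $M_j\subseteq M_i$ for $i\leq j$. Also $Y_j=M_jF$ for a finite set $F$ of nodes. Pull back $\sim_j$ along the surjection
\[ F\times\N^{k-j}\to Y_j,\qquad (\zeta,z)\mapsto b_{j+1}^{z_1}\cdots b_k^{z_{k-j}}\zeta. \]
The resulting relation is Presburger by Lemma \ref{lm:ES}. The surjection is affine on each copy of $\N^{k-j}$, so the restriction $\approx_j$ of $\sim_j$ to $Y_j$ is Presburger as well.

Say that a node $\eta$ \emph{leads to} $\zeta\in Y_j$ if $\eta\sim_{j-1}\eta'$ for some node $\eta'$ that is either equal to $\zeta$ or joined to it by an edge of $E_j$. This relation is Presburger, by induction. We claim that $\eta\sim_j\theta$ if and only if either $\eta\sim_{j-1}\theta$, or $\eta$ and $\theta$ lead to nodes $\zeta$ and $\zeta'$ with $\zeta\approx_j\zeta'$.

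The condition is clearly sufficient. Conversely, take a path from $\eta$ to $\theta$ in $E_0\cup\dots\cup E_j$. If it avoids $Y_j$ then it has no edge in $E_j$, and $\eta\sim_{j-1}\theta$. Otherwise let $\zeta$ and $\zeta'$ be its first and last nodes in $Y_j$. Among the edges before $\zeta$, only the last can lie in $E_j$, so $\eta$ leads to $\zeta$. Similarly $\theta$ leads to $\zeta'$. This proves the claim, which gives a Presburger formula for $\sim_j$.
\end{proof}

\subsection{The algorithm}

The proof of Proposition \ref{prop:presburger} does not compute a formula, but its existence is enough. We search for a Presburger set that is closed under adjacency, as in Leroux's algorithm for vector addition systems \cite{Le}.

\begin{proof}[Proof of Theorem \ref{th:criterion}\eqref{it:pos}]
By Theorem \ref{th:beeker} it suffices to treat elements $x\in G_v$ and $y\in G_w$, and we may assume $x\neq0$. Compute the formulas of Lemma \ref{lm:effective}, and run two searches in parallel.

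The first enumerates the paths in $X$ that start at $\xi$, and stops if one ends in $T$. It stops exactly when $x$ and $y$ are conjugate.

The second enumerates all Presburger subsets $Z$ of $\Sigma\times H_0$. It stops if $Z$ contains $\xi$, is closed under adjacency, and is disjoint from $T$. These conditions form a Presburger sentence, so they can be checked. If such a set exists then $x$ and $y$ are not conjugate. Conversely, if they are not conjugate then the component of $\xi$ is such a set, by Proposition \ref{prop:presburger}.

Thus exactly one of the searches stops, and it gives the answer.
\end{proof}

\subsection{Modular groups of small rank}\label{ssc:ranktwo}

The last part of Theorem \ref{th:criterion} comes down to the shape of cones in the plane.

\begin{proof}[Proof of Theorem \ref{th:criterion}\eqref{it:two}]
Let $H$ be virtually $\Z^r$ with $r\leq2$, and suppose it has a circuit $g_1\to\cdots\to g_k\to g_1$ on a subspace $U$. We must show that $r=2$ and that there is a circuit of length two.

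The forms of the abelian group $H_1=\langle g_1,\dots,g_k\rangle$ on $U$ extend to linear functionals on $H_1\otimes\R$. Let $W$ be the quotient by their common kernel, so that $\dim W\leq r$. The set where all forms are non-negative is a closed convex cone in $W$ containing no line. It contains the images of the $g_i$.

By \eqref{eq:arrow}, for each $i$ some form is positive on $g_i$ and zero on $g_{i+1}$, with indices taken modulo $k$. Hence every $g_i$ is non-zero in $W$ and lies on the boundary of the cone, and $g_i$ and $g_{i+1}$ lie on different rays. It follows that $\dim W=2$ and that the cone has exactly two boundary rays. So $g_3$ lies on the same ray as $g_1$. Condition \eqref{eq:arrow} depends only on rays, and therefore $g_2\to g_3$ gives $g_2\to g_1$.
\end{proof}

\begin{corollary}\label{co:solvable}
A $\GBS_n$ group has solvable conjugacy problem if its modular group is virtually cyclic, or has a finite index subgroup of scalar matrices. In particular, this holds if the labeled graph has first Betti number at most one.
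\end{corollary}

\begin{proof}
The first case is contained in Theorem \ref{th:criterion}. In the second, every element has a scalar power, so $r_p$ takes only the values $0$ and $\dim U$ and there are no arrows. Lastly, the modular group is a quotient of the fundamental group of the underlying graph.
\end{proof}

\begin{example}
Let $g=\diag(2,1)$. The elements $g$ and $\diag(1,3)$ form a circuit on $\Q^2$, so they generate the modular group of some $\GBS_2$ group with unsolvable conjugacy problem.

Now consider the group generated by $g$ and $\diag(1,2)$. An arrow requires $U=\Q^2$ and $p=2$, and its head $h$ must satisfy $r_2(h)=2$, which forces $h=1$. The identity is not the tail of any arrow, so there is no circuit. Every $\GBS_2$ group with this modular group has solvable conjugacy problem.
\end{example}

\begin{remark}\label{rm:gap}
The matrices $g_1=\diag(6,3)$, $g_2=\diag(15,5)$ and $g_3=\diag(10,2)$ generate a group isomorphic to $\Z^3$, and $g_1\to g_2\to g_3\to g_1$. In this group the head of every arrow is a non-negative power of some $g_i$, and it follows that there is no circuit of length two. Theorem \ref{th:criterion} does not decide this case. We do not know whether a virtually abelian group without circuits of length two can be the modular group of a $\GBS_n$ group with unsolvable conjugacy problem.
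\end{remark}

\end{document}
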